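# Continuous vacancy doping of a striped solid from anisotropic interaction in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core bosons on a square lattice, with nearest-neighbor repulsion along one axis and attraction along the other, were predicted to keep their stripe order under doping and become supersolid. Later Monte Carlo work found only a first-order jump out of the half-filled solid. We prove that for weak attraction and strong repulsion the solid does accept a stable gas of vacancies. At infinite repulsion the edge of the solid is exactly a root of a Bessel-function equation, and the doping grows continuously as $\varepsilon\ln(1/\varepsilon)$ with the distance $\varepsilon$ from it. The doped state has long-range stripe order, also at large finite repulsion. It is phase coherent over regions whose number of vacancies diverges as the edge is approached. Coherence at infinite distance for fixed doping is not proved.

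---

Polar molecules and magnetic atoms can repel along one axis of an optical lattice and attract along another. This makes them candidates for the supersolid of Andreev and Lifshitz, a crystal carrying a coherent gas of vacancies [1]. The main obstacle is thermodynamic. For hard-core bosons on a square lattice with isotropic nearest-neighbor repulsion, the doped crystal separates into a solid and a superfluid [2], because holes gain kinetic energy by gathering into domain walls [3,4]. Chan, Han, and Duan found in a tensor-network calculation that a sign-changing interaction avoids this. Their half-filled striped solid passes continuously into a striped supersolid [5].

Later simulations did not support this picture. Anisotropic repulsion or hopping does not prevent phase separation [6]. Nguyen and Boninsegni simulated the model of Ref. [5] itself and reported stripe order only at half filling, bounded by a first-order transition [7]. The competition between vacancies and walls has also been studied for longer-range interactions [8], and the stripe supersolid of one such model disappears in the hard-core limit [9]. We know of no earlier proof that this nearest-neighbor model has a stable doped striped phase. In this paper we give one. It confirms the mechanism of Ref. [5] in a strong-coupling region and shows that the conclusion of Ref. [7] does not extend to the whole phase diagram.

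We consider hard-core bosons on sites $i=(x,z)$, with
$$
H=-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+\mathrm{h.c.})+\sum_i\left(V_xn_in_{i+\hat x}+V_zn_in_{i+\hat z}-\mu n_i\right).\tag{1}
$$
Set $t=1$, $V=V_x$ and $U=-V_z>0$. For $V=\infty$, horizontally adjacent particles are forbidden. The particles move in an $L\times L$ box $\Lambda$, outside which the even columns are filled and the odd ones are empty. Brackets denote the zero-temperature limit of the Gibbs state. By the Perron–Frobenius theorem it is a mixture of ground states with nonnegative amplitudes. The density is $\frac12-\delta$. Let $E$ be the largest root of
$$
J_{E/U-1/2}(2/U)=J_{E/U+1/2}(2/U),\qquad\text{and put}\quad \mu_c=2E-U,\quad \varepsilon=\tfrac12(\mu_c-\mu).\tag{2}
$$

**Theorem.** *There is $U_0>0$ such that for every $0<U<U_0$ there are constants $c,C,\varepsilon_0>0$ and an even integer $s$ with the following properties.*

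*(i) If $V=\infty$ and $\mu>\mu_c$, the unique ground state is the perfect stripe.*

*(ii) Let $0<\varepsilon<\varepsilon_0$ and $\varepsilon^{-2}\le V\le\infty$, and let $L\ge C\varepsilon^{-1/2}$ be a multiple of $s$. Then*
$$
c\,\varepsilon\ln(1/\varepsilon)\le\delta\le C\,\varepsilon\ln(1/\varepsilon),\tag{3}
$$
$$
L^{-2}\sum_{i\in\Lambda}(-1)^x\langle n_i\rangle\ge0.4,\tag{4}
$$
$$
L^{-2}\sum_{i,\,i+r\in\Lambda}\langle b_{i+r}^\dagger b_i\rangle\ge c\,\delta\qquad(r\in2\mathbb Z\times\mathbb Z,\ |r|\le c\,\varepsilon^{-1/2}).\tag{5}
$$

At $V=\infty$ the density is therefore continuous at the exact edge $\mu_c$. At finite $V$, any jump at the edge is $O(V^{-1/2}\ln V)$. The bounds hold on a whole interval of $\mu$, so they do not describe coexistence of the undoped solid with another phase. An area $1/\varepsilon$ contains of order $\ln(1/\varepsilon)$ vacancies. For $L$ of order $\varepsilon^{-1/2}$, summing (5) over $r$ shows that the zero-momentum occupation is at least a fixed fraction of their number.

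The mechanism is as follows. Removing a particle creates two *kinks*, horizontal bonds with both sites empty. The neighboring rows bind them with a linear potential, as in other confined chains [10]. The competing object is a domain wall, with one kink in every row. Within two adjacent rows, a wall and a vacancy have the same energy per kink to leading order. The wall loses because each of its kinks must follow two different partners. To turn this into a bound on all states, we split the lattice into overlapping ladders, in the manner of Anderson [11].

We begin with $V=\infty$ and allow all configurations on $\mathbb Z^2$ that differ from the boundary stripe at finitely many sites. Let $S$ be the number of kinks. Up to a constant,
$$
H=M-\varepsilon S,\qquad M=-(\text{hops})+\frac U2\sum_i|n_i-n_{i+\hat z}|+ES .
$$
Our first aim is $M\ge0$, with a remainder that controls the defects. Operators and counting functions are identified with their quadratic forms in a finitely supported vector $\Phi$. Put $\ell=U^{-1/3}$, assumed large. Until Eq. (19), constants do not depend on $U$.

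The empty rungs cut a ladder of two adjacent rows into blocks. A block is either one doubly occupied rung or a *string* of $k\ge0$ singly occupied rungs, whose particles alternate between the rows. Two adjacent empty rungs enclose an empty string, $k=0$. A string has two ends and two kinks, which lie in the same row exactly when $k$ is odd. Every kink belongs to one string in the ladder above it and one in the ladder below.

An end is *in contact* if the next block is also a string. The contact is *blocked* if both strings are nonempty and their facing particles lie in the same row. Otherwise it is *open*. There are three kinds of hop.

- An end not in contact can *grow*, $k\to k+2$, by absorbing the next doubly occupied rung. It does so in one way, or in two if $k=0$. The reverse hop is *shrinking*.
- A string with $k=1$ can *flip* by a vertical hop.
- At an open contact, a nonempty string can *transfer* its facing particle to the other string.

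Every row lies in two ladders. With $A_h$ and $A_v$ the sums of horizontal and vertical hops in a ladder,
$$
2M=\sum_{\rm ladders}\Big(\sum_{\rm ends}e_k-A_h-2A_v\Big),\qquad e_k=E+\frac{Uk}2.\tag{6}
$$

In terms of $\sigma_i=(-1)^x(2n_i-1)$, the two perfect stripes are $\sigma\equiv\pm1$. A *vacancy* is a horizontal run of sites with equal $\sigma$, all of whose neighbors have the opposite $\sigma$. Its end sites are empty and its length is odd. The constraint prevents two vacancies from touching, so each can be *healed* separately by reversing $\sigma$ on it. A kink is *regular* if it ends a vacancy. This happens exactly when its two strings are odd and lie on the same side of it. Let $I$ count the irregular kinks.

The ground state of one vacancy has a positive amplitude $F(k)$, $k$ odd, with
$$
F(k+2)+F(k-2)=e_kF(k),\qquad F(-1)=F(1)=1.\tag{7}
$$
The decaying solution is proportional to $J_{E/U+k/2}(2/U)$, which gives (2). Define
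$$
a_k=\frac{F(k+2)}{F(k)},\quad \gamma_k=F(k)F(k+2),\quad \rho_k=\gamma_k\sum_{\substack{1\le j<k\\ j\ \rm odd}}\frac1{\gamma_j},\quad \nu_k=a_{k+2}^{-2}-1 .
$$
By (7), the difference $d_k=1/a_k-1/a_{k-2}$ satisfies $d_k=U+a_ka_{k+2}d_{k+2}$. Hence $d_k=U\sum_{n\ge0}\gamma_{k+2n}/\gamma_k$. It follows that $a_k$ decreases, that $d_k$ decreases, and that $-\ln a_k$ is concave. The trial function $e^{-k/\ell}$ gives $E\ge2-C\ell^{-2}$, and $a_1=e_1-1$. Together with the series for $d_k$, this yields
$$
d_k\le C\ell^{-2},\qquad d_k\ge c\,\ell^{-2}\ \ (k\le10\ell),\qquad F(k)\le Ce^{-ck/\ell}.\tag{8}
$$

We need one numerical bound. For small $U$ and all odd $k$,
$$
\rho_k\nu_k\le1.3 .\tag{9}
$$
To see it, write $k=2m-1$ and $\zeta=-(\ln a_{k+2})/(m+1)\le C\ell^{-2}$. Concavity and $a_{-1}=1$ give
$$
\rho_k\nu_k\le\big(e^{2\zeta(m+1)}-1\big)\sum_{j=1}^{m-1}e^{-\zeta(m^2-j^2)} .
$$
Let $\zeta\to0$. If $\zeta m$ stays away from zero, the right side tends to $1$ by dominated convergence in the variable $m-j$. If $\zeta m\to0$, comparison with an integral bounds its upper limit by $2\max_u uD(u)$, where $D(u)=e^{-u^2}\int_0^ue^{v^2}dv$ is Dawson's integral. The maximum is at the inflection point $u=1.50197\ldots$, where $D=0.42768\ldots$ [12]. So the upper limit is below $1.29$, which proves (9). In particular, $\rho_k\le\min(k,C\ell)$.

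For even $k$ we define $F,a,\gamma,\rho$ by their values at $k+1$. We also replace $e_k$ by $e_{k+1}$ in (6), which borrows at most $UI$ in total.

We now complete squares in (6). For amplitudes $\Phi,\Phi'$ joined by a hop and any $r>0$,
$$
-2\,\mathrm{Re}\,\bar\Phi\Phi'=|\Phi'-r\Phi|^2/r-r|\Phi|^2-|\Phi'|^2/r .
$$
We call the first term the *square* of the hop, and say that the hop costs $r$ and its reverse costs $1/r$. Let growth cost $a_k$, and let a flip cost each of the two ends $1$. By (7), an end with $k\ge1$ spends exactly its diagonal term if it is not in contact. If it is in contact, it has $a_k$ left over. An end with $k=0$ spends $2a_1\le e_1$ if it is not in contact, and otherwise has $1+a_1$ left over.

For transfers, put $\alpha_k=a_{k+2}(1+\frac34\nu_k)$ for odd $k$. This sequence is increasing and at least $1$. When a string of length $p$ takes a particle from one of length $q$, we assign the following cost.

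| | $q$ odd | $q$ even |
|---|---|---|
| $p$ odd | $\alpha_p$ | $\sqrt{\alpha_p/\alpha_{q-1}}$ |
| $p$ even | $\sqrt{\alpha_q/\alpha_{p+1}}$ | $1/\alpha_{q-1}$ |

Reverse hops have reciprocal costs, as required. For odd $k$ and even $j\ge2$, the two transfers together cost at most $2\sqrt{\alpha_k/\alpha_{j-1}}\le\alpha_k+1/\alpha_{j-1}$. So every open contact is paid for if

- each odd end contributes $\alpha_k$,
- each even end with $j\ge2$ that faces a nonempty string contributes $1/\alpha_{j-1}$, and
- each end of an empty string contributes $1$, which it has.

The first two contributions exceed the leftovers, and we take the difference from the squares. Freeze everything except one end. Its growths, shrinkings and flips generate a *line* of configurations. The line has two halves, distinguished by the row of the particle at that end and joined at the shortest length. If there is another string on that side, both halves terminate in contact with it at the same length. When both strings are nonempty, exactly one of the two terminal configurations is blocked. In terms of $g=\Phi/F$, a growth square is $\gamma_k|g(k+2)-g(k)|^2$ and a leftover is $\gamma_k|g(k)|^2$. The line is thus a chain of resistors.

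On an odd half-line with terminal length $k$, we borrow $w_k|\Phi|^2$ at length one, where $w_k=100\gamma_k\nu_k$. By Cauchy–Schwarz, this loan and the squares together are at least $a_k|\Phi|^2/(\rho_k+\gamma_k/w_k)$ at the terminal. Taking 99% of that amount, adding the leftover and using (9), the end has
$$
a_k(1+0.99\,\nu_k/1.31)\ge\alpha_k .
$$
On an even line with terminal length $j=k-1$, we use the blocked terminal instead. Its leftover and the squares give at least $a_k|\Phi|^2/(1+2\rho_k)$ at the open terminal. With $\nu=\nu_{k-2}\le\nu_k$, that end has
$$
a_k\Big(1+\frac{0.99\,\nu}{\nu+2.6}\Big)\ge\frac1{a_k(1+\frac34\nu)}=\frac1{\alpha_{j-1}} .
$$
The inequality reduces to $0.99(1+\frac34\nu)\ge\frac14(\nu+2.6)$, which holds for all $\nu\ge0$.

Let $\mathcal D$ be the sum of all growth and flip squares, the leftovers at blocked contacts, and the number of ends of empty strings in contact. Let $\mathcal W$ be the sum of the loans $w_k$. We have shown that
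$$
2M+\mathcal W+UI\ge\mathcal D/100.\tag{10}
$$
By (8), $w_k\le Ck\ell^{-2}F(k-2)F(k)\le C\ell^{-1}e^{-ck/\ell}$. So $\mathcal W$ charges each end of a length-one string at most $C\ell^{-1}e^{-cd/\ell}$, where $d$ is the distance to the next string. It remains to show that $UI$ and $\mathcal W$ are small compared with $\mathcal D$.

Let $T$ be the part of $\mathcal D$ belonging to one line, including the term of an empty string that it meets. At a terminal of length $k\le10\ell$, the resistor estimate gives $|g(k)|^2\le C(1+k)T$. Extend $g$ by zero beyond the terminal. On each half-line, for $k,k',k_0\le10\ell$,
$$
|g(k)-g(k')|^2\le C(1+k+k')\,T,\tag{11}
$$
$$
\sum_n|\Phi(n)|^2\le C\ell^2T+C\ell\,|g(k_0)|^2.\tag{12}
$$
For (12) we use (11) and the weighted Hardy inequality [13],
$$
\sum_nm_n|g(n)-g(n_{\min})|^2\le4B\sum_n\gamma_n|g(n+2)-g(n)|^2,\qquad B=\sup_n\Big(\sum_{j>n}m_j\Big)\Big(\sum_{j\le n}\gamma_j^{-1}\Big).
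$$
For $m_n=F(n)^2$, the two factors in $B$ are at most $C\ell\gamma_n$ and $(1+\rho_n)/\gamma_n$, so $B\le C\ell^2$.

We first treat irregular kinks, which include all those in domain walls. Give the two strings of a kink signed lengths $y,y'$, positive when the string lies to the left. Call the kink *frustrated* if $|y-y'|\ge\ell$ and $\min(|y|,|y'|)\le4\ell$. By symmetry suppose $y\ge|y'|$, and consider the hop that shrinks the first string at this kink.

If this hop is a transfer in the other ladder, the second string is in contact and $|\Phi|^2\le C\ell T$. Otherwise the hop carries two squares, $|\Phi-a\Phi'|^2/a$ and $|\Phi-r\Phi'|^2/r$. Here $a=a_{y-2}\le1$, $r$ is of order one, and $r-a\ge c/\ell$ by (8). Eliminating $\Phi'$ bounds $|\Phi|^2$ by $C\ell^2$ times these squares. So the number of frustrated kinks is at most $C\ell^2\mathcal D$.

An irregular kink has either an even string or two odd strings on opposite sides. Move the other kink of the even string, or of one of the odd strings, along its half-line. This changes one signed length and leaves the other fixed. At least $c\ell$ of the lengths $k_0\le4\ell$ then make the kink frustrated or lie beyond the terminal. Averaging (12) over them gives
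$$
I\le C\ell^2\mathcal D.\tag{13}
$$

The number of length-one strings that do not border a vacancy obeys the stronger bound $C\ell^{2/3}\mathcal D$. The two kinks of such a string form a contact in their other ladder, and that contact is blocked or involves an empty string. This gives the bound directly, unless both strings there have $a_k<\ell^{-2/3}$. In that case shrink the right one. Then $|\Phi|^2$ is at most $C$ times the square of this hop plus $C\ell^{-4/3}|\Phi'|^2$. The left kink is irregular after the hop, so (13) applies to the last term.

We turn to vacancies. For a configuration $\eta$ and a horizontal run $v$, let $\eta^v$ be $\eta$ with $\sigma$ reversed on $v$. Put $g_\eta(v)=\Phi(\eta^v)/F(|v|)$ if $v$ is a vacancy of $\eta^v$, and $g_\eta(v)=0$ otherwise. Write $\varphi_\eta(i)=g_\eta(\{i\})$, which vanishes when $i$ is empty in $\eta$. Let $T_\eta(i)$ be the sum of $T$ over the lines along which a vacancy grows from a fixed end $i$. Then $\sum_{\eta,i}T_\eta(i)\le C\mathcal D$. Such growth stops only at a contact in one of the two ladders, so (11) and (12) apply to it. Dropping the index $\eta$, we have
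$$
\sum_{\eta,i}|\varphi(i+\hat z)-\varphi(i)|^2\le C\ell^{2/3}\mathcal D,\tag{14}
$$
$$
|\varphi(i)-\varphi(i')|^2\le C\ell\,[T(i)+T(i')],\tag{15}
$$
$$
\sum_{v\ \text{ending at}\ i}F^2|g(v)|^2\le C\ell^2T(i)+C\ell\,|\varphi(i)|^2,\tag{16}
$$
$$
|\varphi(i)|^2\le C\theta\ell\,T(i)+\frac C{\theta\ell}{\sum_v}'F^2|g(v)|^2.\tag{17}
$$
Equation (14) comes from the flip squares and the preceding paragraph, which covers flips that do not produce a vacancy. In (15), $i$ and $i'$ lie in one row at an even distance at most $4\ell$, and both amplitudes are compared with the run joining them. Equation (16) is (12). Equation (17) is (11), averaged over runs with left end $i$ and $\theta\ell\le|v|\le2\theta\ell$.

The loan $\mathcal W$ is small because a contracted vacancy spreads over many rows, while a neighboring string affects only a few. Take $R=\lfloor\ell^{1/8}\rfloor$ and $\theta=R^{-1/4}$. Call $i$ *clear* in $\eta$ if its column is occupied in all rows within distance $2R+3$. If $i$ is not clear, $\varphi$ vanishes somewhere in that range, so (14) gives
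$$
\sum_{\eta,\ i\ \text{not clear}}|\varphi(i)|^2\le CR^2\ell^{2/3}\mathcal D\le C\ell^{11/12}\mathcal D.\tag{18}
$$
Use (14) again to replace $|\varphi(i)|^2$ in $\mathcal W$ by its average over $R$ rows. This gives
$$
\mathcal W\le C\ell^{-1/12}\mathcal D+\frac C\ell\sum_{\eta,\ i\ \rm clear}\omega(i)|\varphi(i)|^2,\qquad
\omega(i)=\frac1R\sum_{\rm rows}\max_me^{-c|x_m-x_i|/\ell}.
$$
The sum in $\omega$ is over rows within $R+1$ of $i$, and the maximum is over the kinks $m$ of $\eta$ in each row. In particular $\omega\le C$.

Apply (17). Its second term counts vacancies of length between $\theta\ell$ and $2\theta\ell$ whose left end is clear in the healed configuration. Two such vacancies within $2R+2$ rows occupy disjoint sets of columns. Otherwise one would cover the left column of the other and put a second empty site in it. For a given kink, their exponential weights therefore sum to at most $C/\theta$ times that of the nearest one. Hence
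$$
\mathcal W\le C(\ell^{-1/12}+\theta)\,\mathcal D+\frac C{\theta^2\ell^2R}\sum_me^{-cD_m/\ell}.
$$
Here $D_m$ is the horizontal distance from the kink $m$ to the nearest vacancy of length at least $\theta\ell$ within $R+1$ rows, excluding its own.

The last sum is at most $C\ell^2\mathcal D/\theta$. For irregular kinks this follows from (13). For regular kinks, (16) reduces it to
$$
\sum_{\eta,i}e^{-cD_i/\ell}|\varphi(i)|^2\le C\ell\mathcal D/\theta,
$$
with $D_i$ measured in $\eta$. The sites in the row of $i$ that lie in the columns of the long vacancy are not clear. Divide this row into intervals of length $\ell$, and take an interval $n$ steps from those sites. Chain (15) through the intervening intervals, averaging over the intermediate points. This gives
$$
\sum_{i\in\text{interval}}|\varphi(i)|^2\le\frac C\theta\Big[(n+1)\,\ell\sum T+\sum_{\text{not clear}}|\varphi|^2\Big],
$$
where the sums on the right run over the intervals involved. Multiplying by $e^{-cn}$, summing, and using (18) proves the claim.

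Thus $\mathcal W\le C\ell^{-1/32}\mathcal D$, while $UI\le C\ell^{-1}\mathcal D$ by (13). For small $U$, Eq. (10) becomes
$$
M\ge c\,\mathcal D\ge0.\tag{19}
$$
For $\mu>\mu_c$ we get $H\ge|\varepsilon|S$. Only the boundary stripe has $S=0$, so part (i) follows.

From now on $U$ is fixed and constants may depend on it. Equations (13)–(16) and (19) give, for $r\in2\mathbb Z\times\mathbb Z$,
$$
I\le CM,\qquad S\le CM+C\sum_{\eta,i}|\varphi(i)|^2,\qquad \sum_{\eta,i}|\varphi(i+r)-\varphi(i)|^2\le C|r|^2M.\tag{20}
$$
Since $d_k\ge U$ implies $a_k\le C/k$, Hardy's inequality also applies with $m_n=nF(n)^2$. It gives
$$
\sum_{\text{strings with }k>k_0}k\le CM+Ce^{-ck_0}S.\tag{21}
$$

The vacancies now behave as a dilute two-dimensional Bose gas, and the logarithm in (3) has the usual origin [14]. Suppose all kinks lie in $N$ disjoint squares of side $q\ge4$. Then
$$
S\le CN+Cq^2\ln q\;M.\tag{22}
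$$
Indeed, if $\sigma$ is not constant on a square in $\eta$, then $\varphi_\eta$ vanishes at a site of each column parity in that square. Effective resistances in the square are $O(\ln q)$, so $\sum|\varphi|^2\le Cq^2\ln q\sum|\nabla\varphi|^2$ there, with steps $\hat z$ and $2\hat x$. If $\sigma$ is constant, removing $i$ leaves exactly one hole in the square. These configurations are distinct and have total weight at most $\|\Phi\|^2$. Equation (20) then gives (22).

For the opposite bound, place $n=\lfloor\ln q\rfloor$ vacancies in a square of side $q$, with amplitude
$$
\prod_jF(|v_j|)f(v_j)\;\min_{j<j'}h\big(\mathrm{dist}(v_j,v_{j'})\big),\qquad h(d)=\min\Big\{1,\frac{2\ln_+(d/5)}{\ln q}\Big\}.
$$
Here $f$ is a cutoff of slope $O(1/q)$ that vanishes near the boundary and equals one in the middle. On the support the vacancies move independently, and $M$ is the sum of their squares. Under the product measure, a given pair is within distance $d$ with probability $O(d^2/q^2)$, because lengths have exponential tails. The last factor therefore changes the squared norm by a fraction $O(n^2/q)$, and
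$$
M\le \frac{Cn}{q^2}+\frac{Cn^2}{q^2\ln q}\le \frac{Cn}{q^2}.
$$
For $q^2$ a large multiple of $1/\varepsilon$, the energy is at most $-n\varepsilon$. Tiling $\Lambda$ bounds the ground-state energy, for every $V$, by
$$
E_0\le-c\,\varepsilon^2\ln(1/\varepsilon)\,L^2.\tag{23}
$$

At finite $V$, let $\Pi$ count the horizontal bonds with both sites occupied. Then $H=M-\varepsilon S+(V-E+\varepsilon)\Pi$, where $M$ now includes all hops. Delete every particle that has a horizontal neighbor, and split the state according to the deleted set. This produces a mixture of allowed $V=\infty$ states, whose expectations we mark with a prime.

Deletion changes the diagonal terms other than $V\Pi$ by $O(\Pi)$, and it preserves hops that leave the deleted set unchanged. Any other hop has an occupied bond nearby in one of its two configurations. We bound its term by $cV|\Phi|^2+|\Phi'|^2/(cV)$, with the large factor on that configuration. For a normalized state whose configurations vary only in a region of area $A$, this gives
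$$
\langle H\rangle\ge M'-\varepsilon S'+\tfrac12V\Pi-CA/V.\tag{24}
$$

For the ground state with $V\ge\varepsilon^{-2}$, Eqs. (23) and (24) give
$$
M'+\tfrac12V\Pi+c\,\varepsilon^2\ln(1/\varepsilon)L^2\le\varepsilon S'.
$$
This bounds $S'$ from below. Equation (22), with $q^2\ln q$ a small multiple of $1/\varepsilon$, bounds it from above. Since $2\delta L^2=S-\Pi=S'+O(\Pi)$, we obtain (3). By (20),
$$
\sum\varphi(i)\varphi(i+r)\ge cS'-C|r|^2\varepsilon S'.
$$
Each term on the left is a distinct term of $\sum_i\langle b^\dagger_{i+r}b_i\rangle$, and all remaining terms are nonnegative. This proves (5).

A small density of defects does not by itself imply stripe order, because rare walls could destroy it. We exclude them with a Peierls argument. Tile the plane by cells $Q$ of side $s$, aligned with $\Lambda$, and let $Q^+$ be $Q$ thickened by $s/4$. We take $s$ large and then $\varepsilon_0$ small. Let $\Delta_Q$ be the number of sites of $Q^+$ that deviate from the nearer perfect stripe, plus $s^{1/2}$ times the number of occupied horizontal bonds in $Q^+$. For a finite set $\mathcal B$ of cells, let $\partial\mathcal B$ be the other cells touching it, corners included. Suppose $\Phi\ge0$ is supported where $\Delta_Q\ge s^{3/2}$ on $\mathcal B$ and $\Delta_Q\le2s^{3/2}$ on $\partial\mathcal B$. We claim that
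$$
\langle\Phi,(H-E_0)\Phi\rangle\ge c\,|\mathcal B|\,\frac{s^{3/4}}{\ln s}\,\|\Phi\|^2.\tag{25}
$$

Normalize $\Phi$. Each cell of $\partial\mathcal B$ has a phase, $0$ or $1$, according to whether its nearer stripe is the boundary stripe or its translate. Touching cells of $\partial\mathcal B$ agree, and no hop within the support changes these phases, so we may take them fixed.

Thicken $\mathcal B$ by a distance between $s/3$ and $2s/5$, in the maximum norm. The boundary of the resulting set consists of disjoint closed curves, each with a definite phase. By averaging, we choose the distance so that the expected numbers of deviating sites and of occupied bonds within distance three of the curves are $O(s^{1/2}|\mathcal B|)$ and $O(|\mathcal B|)$. The curves cut the plane into pieces. Assign each piece the sum $p$, modulo two, of the phases of the curves enclosing it.

Form two mixed states, "in" and "out", by keeping the thickened set or its complement and tracing out the rest. Translate each kept piece by $p\hat x$, and fill each discarded piece with the stripe of phase $p$. The phases then match across every curve. Leave an added site empty if it would touch a kept particle horizontally, except that sites outside $\Lambda$ stay unchanged in the "out" state. That state obeys the boundary condition. Its bounded kept pieces lie strictly inside $\Lambda$, and a discarded piece reaching outside $\Lambda$ has $p=0$.

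All terms of $H$ away from the curves survive in one of the two states. No occupied bond is created, and new hopping terms only lower the energy. New diagonal terms occur only near deviating sites. A lost hop either has a deviating site nearby in both configurations, or joins a locally perfect configuration to one with an occupied bond. We bound the first kind by $\Phi^2+\Phi'^2$ and the second by $s^{-1/2}\Phi^2+s^{1/2}\Phi'^2$. Therefore
$$
\langle H\rangle\ge\langle H\rangle_{\rm out}+\langle H\rangle_{\rm in}-Cs^{1/2}|\mathcal B|,\qquad \langle H\rangle_{\rm out}\ge E_0 .
$$

Apply the deletion leading to (24) to the "in" state. Let $X$ and $Y$ count the bonds joining opposite values of $\sigma$, before and after healing all vacancies. The isoperimetric inequality in a square gives $\Delta_Q\le CY_Q^2+X_Q+Cs^{1/2}\Pi_Q$, with counts taken near the translated $Q^+$. Summing the resulting bound over $\mathcal B$ gives
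$$
c\,s^{3/4}|\mathcal B|\le Y+s^{-3/4}X+\Pi .
$$
Now $X=S'+\sum k$, and $Y\le(1+k_0)I+\sum_{k>k_0}k$, with sums over strings. By (20) and (21) with $k_0=C\ln s$,
$$
Y+s^{-3/4}X\le C\ln s\,M'+Cs^{-3/4}S' .
$$
Equation (22) with $q\simeq s^{3/8}$ bounds the last term by $Cs^{1/2}|\mathcal B|+C\ln s\,M'$. Hence $M'+\Pi\ge c|\mathcal B|s^{3/4}/\ln s$. The negative terms in (24) are $O(\varepsilon s^2|\mathcal B|)$, and (25) follows.

Let $\psi\ge0$ be a normalized ground state. Given a configuration, declare cells *bad* independently, with probabilities $\sin^2\beta_Q$. Here $\beta_Q$ rises linearly from $0$ to $\pi/2$ as $\Delta_Q$ goes from $s^{3/2}$ to $2s^{3/2}$, and is constant outside that range. Put
$$
\chi=\prod_{Q\in\mathcal B}\sin\beta_Q\prod_{Q\in\partial\mathcal B}\cos\beta_Q .
$$
Then $P(\mathcal B)=\|\chi\psi\|^2$ is the probability that $\mathcal B$ is a union of bad clusters. The eigenvalue equation gives
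$$
\langle\chi\psi,(H-E_0)\chi\psi\rangle=\sum_{\rm hops}\psi\psi'(\chi-\chi')^2 .
$$
A cell contains $O(s^2)$ possible hops. Each changes only the angles in the surrounding $3\times3$ block, by $O(1/s)$. With (25), we obtain
$$
P(\mathcal B)\le Cs^{-3/4}\ln s\;\max_QP_Q(\mathcal B),
$$
where $P_Q$ omits the conditions in the block around $Q$.

On the relaxed event, let $\mathcal B'$ be the union of the bad clusters meeting $\mathcal B$ or the block. It consists of the part of $\mathcal B$ outside the block and a further set connected to the block. There are at most $C^{n+9}$ choices of such a set with $n$ cells. Put $\vartheta=(s^{-3/4}\ln s)^{1/10}$ and $Z=\max_{\mathcal B}P(\mathcal B)\vartheta^{-|\mathcal B|}$. This maximum is finite because only finitely many cells can be bad. Then $P_Q(\mathcal B)\le CZ\vartheta^{|\mathcal B|-9}$, so $Z\le\max(1,C\vartheta Z)$. For large $s$ we conclude that $P(\mathcal B)\le\vartheta^{|\mathcal B|}$.

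A bad cluster therefore contains or surrounds a given cell with probability $O(\vartheta)$. Otherwise that cell has the boundary phase, and a fraction at most $2s^{-1/2}$ of its sites deviate. The left side of (4) is at least $\frac12-C(\vartheta+s^{-1/2})$. This completes the proof.

In summary, anisotropy of the nearest-neighbor interaction alone stabilizes a vacancy-doped striped phase of hard-core bosons with isotropic hopping. For weak attraction and infinite repulsion, no arrangement of walls or clusters preempts single vacancies. The edge of the solid is then given exactly by (2), and the doping sets in continuously. The doped phase has long-range stripe order and persists at large finite repulsion, where particle–hole symmetry gives the same result above half filling.

Two parts of the prediction of Ref. [5] remain unproved. We establish coherence only up to distances of order $\varepsilon^{-1/2}$, and not off-diagonal long-range order or a superfluid stiffness at fixed doping. Also, $U_0$ is small and not evaluated, so the theorem does not decide the moderate couplings simulated in Refs. [5,7].

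---

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969).

[2] G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. **84**, 1599 (2000).

[3] N. G. Zhang and C. L. Henley, arXiv:cond-mat/0206421.

[4] P. Sengupta, L. P. Pryadko, F. Alet, M. Troyer, and G. Schmid, Phys. Rev. Lett. **94**, 207202 (2005).

[5] Y.-H. Chan, Y.-J. Han, and L.-M. Duan, Phys. Rev. A **82**, 053607 (2010).

[6] T. Ying, G. G. Batrouni, V. G. Rousseau, M. Jarrell, J. Moreno, X. D. Sun, and R. T. Scalettar, arXiv:1303.0465.

[7] P. H. Nguyen and M. Boninsegni, arXiv:2204.08648.

[8] T. Ohgoe, T. Suzuki, and N. Kawashima, arXiv:1110.2109.

[9] C. Zhang, arXiv:2608.12867.

[10] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978); S. B. Rutkevich, J. Stat. Phys. **131**, 917 (2008).

[11] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), Sec. 7.1.

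[13] B. Muckenhoupt, Studia Math. **44**, 31 (1972); L. Miclo, Markov Process. Related Fields **5**, 319 (1999).

[14] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).
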